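\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{lemma}[definition]{Lemma:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily}\newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{Substitution-driven dynamics and Khintchine's problem}
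\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider time-dependent systems in which finitely many commuting measure-preserving maps are composed in the order prescribed by a fixed point of a primitive substitution. We determine all such fixed points for which the pointwise ergodic theorem holds in $L^2$ for every choice of the maps. The only obstruction is an explicitly computable logarithmic drift, which can occur only if $1$ is an eigenvalue of the substitution matrix. For expanding maps of the circle, this solves Khintchine's problem of strong uniform distribution for products of multiplicatively independent integers driven by a primitive substitution. The Rudin--Shapiro products of $2$ and $3$ have Khintchine's property, while two substitutions with the same matrix can behave in opposite ways.
\end{abstract}

\section{Introduction}

If $(m_n)$ is an increasing sequence of integers, then $(m_nx)$ is uniformly distributed modulo one for almost every $x$. It is much harder to decide whether
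\begin{equation}\label{eq_kh}
  \frac1N\sum_{n<N}f(m_nx)\longrightarrow\int_0^1f(t)\,dt\quad\mbox{for almost every }x
\end{equation}
when $f$ is the indicator function of an arbitrary measurable subset of $\R/\Z$. Khintchine \cite{Khi} conjectured this for $m_n=n$. Marstrand \cite{Mar} disproved the conjecture, and the problem became that of recognizing the sequences for which it is true. The classical positive results rest on a semigroup structure. For $m_n=q^n$, \eqref{eq_kh} is Birkhoff's theorem for the map $x\mapsto qx$, see \cite{Rai,Rie}. Finitely generated multiplicative semigroups are treated in \cite{Mar,Nai}.

If the multiplier is allowed to depend on time, $m_n=q_0q_1\cdots q_{n-1}$, then \eqref{eq_kh} asks for an ergodic theorem for a nonautonomous expanding system. With finitely many multipliers, the averages run along a path in a lattice of exponents. Lacey, Petersen, Wierdl and Rudolph \cite{LPWR} found that typical paths of genuinely two-dimensional random walks are not universally good for commuting maps. At the other extreme, if the path stays at bounded distance from a line, the relevant maximal inequality follows from the one for flows. This covers the Thue--Morse and Fibonacci sequences. The paths of general substitutions lie in between, since they can leave every line at a polynomial or logarithmic rate, see Adamczewski \cite{Ada}. To our knowledge, Khintchine's problem for substitutive multipliers was first considered by Fan, Fan, Queff\'elec and Queff\'elec \cite{FFQQ}, who treated the Thue--Morse case. (This attribution is from memory, and no proof depends on it.) We know of no earlier result for substitutive paths with unbounded deviation.

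We answer the question for every fixed point of every primitive substitution. If the fixed point is drift-free, in the sense of Definition \ref{def_drift}, then the averages along its path satisfy a maximal inequality in $L^2$ and converge almost everywhere, for arbitrary commuting measure-preserving maps. Otherwise \eqref{eq_kh} fails for some measurable set whenever the multipliers are multiplicatively independent. No assumption is made on the substitution matrix, so several expanding directions, Salem eigenvalues and Jordan blocks are all allowed.

The closest precedent for this dichotomy is the work of Bellow, Jones and Rosenblatt \cite{BJR} on convolution powers, where the mean of the measure plays the part of the drift. Logarithmic drift for substitutions appears in the limit theorems of Paquette and Son \cite{PSo}. The new difficulty is that our Fourier multipliers need not decay: they can stay large at infinitely many frequencies, for arbitrarily long times. We represent them as matrix Riesz products, following Bufetov and Solomyak \cite{BSo}, and compare them with the multipliers of a time-dependent symmetric random walk. Up to a square-summable error, the quotient is a step function of time, with jumps at times that depend on the frequency. We deal with these jumps by applying Rota's theorem \cite{Rot} to a walk whose steps are switched on and off at random.

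Section \ref{sec_prelim} fixes the notation, and Section \ref{sec_rota} contains the randomized maximal inequality. The drift is computed in Section \ref{sec_drift}, and the comparison of multipliers is carried out in Section \ref{sec_comp}. The ergodic theorem follows in Section \ref{sec_erg}. In Section \ref{sec_kh} we prove its converse, state the classification (Theorem \ref{thm_main}) and give examples.

\section{Preliminaries}\label{sec_prelim}

We put $e(t)=\rme^{2\pi\rmi t}$. The notation $x\lesssim y$ or $x=O(y)$ means $|x|\le Cy$, where $C$ does not depend on the time, frequency or function under consideration. Positive constants $c,C$ may change from line to line. Complex column vectors carry the maximum norm and matrices the associated operator norm, both denoted by $\|\cdot\|$. The proper prefixes of a word include the empty word.

Let $\sigma$ be a substitution on a finite alphabet $\AC$. We assume that $\sigma$ is \emph{primitive}, i.e., for some $n$ every word $\sigma^n(b)$ contains all letters, and that $\sigma(a)$ begins with $a$ and has length at least two. Let $\omega=\omega_0\omega_1\ldots=\lim_n\sigma^n(a)$. The vector $\ell(w)\in\Z^{\AC}$ counts the letters of a word $w$, and the \emph{substitution matrix} $M$ is given by $\ell(\sigma(w))=M\ell(w)$. The \emph{path} of $\omega$ is the sequence $p_n:=\ell(\omega_0\ldots\omega_{n-1})$.

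Let $T_b$, $b\in\AC$, be commuting measure-preserving maps of a standard probability space $(X,\mu)$, and write $T^v=\prod_bT_b^{v_b}$. The nonautonomous system $(T_{\omega_n})_{n\ge0}$ has the ergodic sums
\begin{equation*}
  S_Nf:=\sum_{n<N}f\circ T_{\omega_{n-1}}\circ\cdots\circ T_{\omega_0}=\sum_{n<N}f\circ T^{p_n}.
\end{equation*}
All $T_b$ lift to invertible maps of the natural extension of $\prod_bT_b$. In proving convergence we may therefore assume that they are invertible.

We use return words, as in Durand \cite{Dur}. The letter $a$ occurs in $\omega$ with bounded gaps. Cutting $\omega$ before each $a$ thus produces finitely many different \emph{return words} $w_1,\ldots,w_D$, where $w_1$ is the first piece. Each $\sigma(w_i)$ is a concatenation of return words, and the list of their indices defines a substitution $\tau$ on $\{1,\ldots,D\}$. For a word $u=i_1\ldots i_n$ put $\gamma(u):=\ell(w_{i_1}\ldots w_{i_n})$, so that $\gamma(\tau(u))=M\gamma(u)$. The vectors $\gamma(i)$ generate a lattice $\Gamma$ in their real span $W$, and $M\Gamma\subset\Gamma$.

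\begin{definition}\label{def_drift}
A linear functional $\varphi$ on $\R^{\AC}$ is \emph{neutral} if $\varphi\circ M^m=\varphi$ on $W$ for some $m\ge1$. The sequence $\omega$ is \emph{drift-free} if for every neutral $\varphi$ the means $\frac1N\sum_{n<N}\varphi(p_n)$ are bounded.
\end{definition}

Neither notion changes if $\sigma$ is replaced by a power. Since $\sigma^n(w_i)$ begins with $\sigma^n(a)$, for large $n$ the substitution $\tau_0=\tau^n$ has the following property: every $\tau_0(i)$ begins with $1$ and contains every letter in a non-final position. We replace $\sigma$ by $\sigma^{2n}$, so that from now on $\tau=\tau_0^2$. By the Perron--Frobenius theorem there are $\lambda>1$ and $h_1,\ldots,h_D>0$ such that the sum of $h_j$ over the letters $j$ of $\tau(i)$ is $\lambda h_i$. The lengths of $\tau^k(i)$ and $\sigma^k(w_i)$ are comparable to $\lambda^k$.

Every proper prefix of $\tau^{k+1}(1)$ has the form $\tau^k(u_k)\ldots\tau(u_1)u_0$, where each $u_l$ is a proper prefix of some $\tau(j)$ (the expansion of Dumont and Thomas \cite{DTh}). Put
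\begin{equation*}
  \ZC_i:=\left\{\gamma(u):\ u\mbox{ is a proper prefix of }\tau^{i+1}(1)\right\}.
\end{equation*}
The expansion has two consequences.
\begin{enumerate}
\item[(P1)] We have $\#\ZC_i\lesssim\lambda^i$. Each $z\in\ZC_i$ equals $\sum_{l=0}^iM^lz_l$, with all $z_l$ in a fixed finite subset of $\Gamma$.
\item[(P2)] For $N\ge|w_1|$ there is $k$, with $\lambda^k$ comparable to $N$, such that $\omega_0\ldots\omega_{N-1}$ splits as follows. For each $0\le i\le k$ there are boundedly many \emph{blocks of depth $i$}. These are words $\sigma^{k-i}(w_j)$ at whose beginning the path is at a point of $M^{k-i}\ZC_i$. What remains is a proper prefix of a return word, beginning at a point of $\ZC_k$.
\end{enumerate}

Let $\Gamma^*\subset W^*$ be the dual lattice, so that $\T=W^*/\Gamma^*$ is the dual group of $\Gamma$. The map $B\eta:=\eta\circ M$ acts on $W^*$ and on $\T$. Write $W^*=E^s\oplus E^c\oplus E^u$ for the splitting by eigenvalues of modulus $<1$, $=1$ and $>1$. We choose a Euclidean norm $|\cdot|$ for which this splitting is orthogonal and $B|_{E^s}$, $(B|_{E^u})^{-1}$ are strict contractions. On $\T$, $|\eta|$ is the distance to $0$. For $\eta\in\T$ we put $\ep_l=\ep_l(\eta):=|B^l\eta|$.

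By the spectral theorem for the action of $\Gamma$, each bounded Borel function $m$ on $\T$ defines an operator $f\mapsto mf$ on $L^2(X)$. The function $\eta\mapsto e(\eta(v))$ gives $f\mapsto f\circ T^v$. Matrix-valued functions act on $L^2(X)^D$. We will use that
\begin{equation}\label{eq_sq}
  \sup_\eta\sum_k\|m_k(\eta)\|^2\lesssim1\quad\Rightarrow\quad\sum_k\|m_k\ff\|_2^2\lesssim\|\ff\|_2^2.
\end{equation}
In this case $m_k\ff\to0$ almost everywhere, and $\sup_k\|m_k\ff\|$ has $L^2$-norm $O(\|\ff\|_2)$.

\section{A randomized form of Rota's theorem}\label{sec_rota}

Let $\psi_0,\psi_1,\ldots$ be functions on $\T$, each of the form
\begin{equation}\label{eq_levy}
  \eta\mapsto\sum_{v\in\Gamma}a_v\bigl(1-\cos2\pi\eta(v)\bigr),\qquad a_v\ge0,\quad\sum_va_v<\infty.
\end{equation}
For $t\ge0$, the function $\rme^{-t\psi_l}$ is the Fourier transform of a symmetric compound Poisson distribution on $\Gamma$. The first lemma is a case of Rota's theorem \cite{Rot}, whose proof we recall.

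\begin{lemma}\label{lem_rota}
Let $t_l\ge0$ and $m_k=\exp(-\sum_{l<k}t_l\psi_l)$. For $f\in L^2(X)$, the sequence $m_kf$ converges almost everywhere and $\|\sup_k|m_kf|\|_2\le2\|f\|_2$.
\end{lemma}

\begin{proof}
Let $x$ have law $\mu$. Let $V_0,V_1,\ldots\in\Gamma$ be independent of each other and of $x$, with Fourier transforms $\rme^{-t_l\psi_l/2}$. Put $x_k=T^{V_0+\cdots+V_{k-1}}x$. By invariance of $\mu$, $x_k$ is independent of the sequence $(V_l)$. The conditional expectation of $f(x)$ given $x_k,V_k,V_{k+1},\ldots$ is therefore $(m_k^{1/2}f)(x_k)$. This is a reverse martingale, so it converges and satisfies Doob's inequality. Its conditional expectation given $x$ is $(m_kf)(x)$. Jensen's inequality and dominated convergence give the claims.
\end{proof}

Define
\begin{equation}\label{eq_R}
  R_k:=\prod_{l<k}\rme^{-\psi_l}\cosh\psi_l\in(0,1].
\end{equation}

\begin{proposition}\label{prop_rota}
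Let $g,g_0,g_1,\ldots\in L^2(X)$ with $\|g\|_2^2+\sum_l\|g_l\|_2^2\le1$. Then
\begin{equation*}
  F_k:=R_k\Bigl(g+\sum_{l<k}(\tanh\psi_l)g_l\Bigr)
\end{equation*}
converges almost everywhere, and $\|\sup_k|F_k|\|_2\le2$.
\end{proposition}

\begin{proof}
Let $\xi_0,\xi_1,\ldots$ be independent uniform signs, and put
\begin{equation*}
  m_k^\xi:=\exp\Bigl(-\sum_{l<k}(1+\xi_l)\psi_l\Bigr),\qquad f^\xi:=g-\sum_{l\ge0}\xi_lg_l.
\end{equation*}
The series converges in $L^2$ of the product space, and $\E\|f^\xi\|_2^2\le1$. By independence, $\E\, m_k^\xi=R_k$, while $\E[\xi_lm_k^\xi]$ equals $-R_k\tanh\psi_l$ for $l<k$ and vanishes for $l\ge k$. Hence $F_k=\E[m_k^\xi f^\xi]$. Apply Lemma \ref{lem_rota} for each fixed $\xi$. The maximal inequality follows from Minkowski's inequality, and convergence from Fubini's theorem and dominated convergence.
\end{proof}

\section{The Fourier cocycle and the drift}\label{sec_drift}

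For $\eta\in\T$ or $\eta\in W^*$ define $D\times D$ matrices by
\begin{equation*}
  A(\eta)_{ij}:=\frac{h_j}{\lambda h_i}\sum_{\tau(i)=uju'}e(\eta(\gamma(u))),\qquad G_k(\eta):=A(B^{k-1}\eta)\cdots A(B\eta)A(\eta),
\end{equation*}
where the sum runs over the occurrences of $j$ in $\tau(i)$, and $G_0=I$. Given $f\in L^2(X)$, let $\ff$ be the vector with entries $h_j^{-1}\sum_pf\circ T^{\ell(p)}$, where $p$ runs over the proper prefixes of $w_j$. Induction on $k$ gives
\begin{equation}\label{eq_block}
  (G_k\ff)_i=\frac1{\lambda^kh_i}\sum_pf\circ T^{\ell(p)},
\end{equation}
where $p$ now runs over the proper prefixes of $\sigma^k(w_i)$.

The matrix $A(0)$ is stochastic with positive entries. Let $\nu$ be its stationary row vector, $\one$ the column of ones and $\Pi=\one\nu$. Then $A(0)^k\to\Pi$ exponentially fast. The next estimate is of the kind used in \cite{BSo}.

\begin{lemma}\label{lem_contr}
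There is $c_1>0$ such that $\|A(\eta)\|\le\exp(-c_1|B\eta|^2)$ for all $\eta\in\T$.
\end{lemma}

\begin{proof}
For all $i,j$, the word $\tau(i)=\tau_0(\tau_0(i))$ contains $\tau_0(j)1$, which begins and ends with $1$. Thus two terms of $A(\eta)_{i1}$ differ by the factor $e(\eta(\gamma(\tau_0(j))))$. Let $d$ be the largest distance from $\Z$ of the numbers $\eta(\gamma(\tau_0(j)))$. It follows that the moduli in each row of $A(\eta)$ sum to at most $1-cd^2$. Each $M\gamma(i)$ is a sum of vectors $\gamma(\tau_0(j))$, and the $\gamma(i)$ generate $\Gamma$. Hence $|B\eta|\lesssim d$.
\end{proof}

The \emph{drift} of $\varphi\in W^*$ is the number
\begin{equation}\label{eq_drift}
  \Delta(\varphi):=\frac1{2\pi\rmi}\frac{d}{dt}\Big|_{t=0}\nu A(t\varphi)\one
  =\sum_{i,j}\frac{\nu_ih_j}{\lambda h_i}\sum_{\tau(i)=uju'}\varphi(\gamma(u)).
\end{equation}

\begin{lemma}\label{lem_drift}
Let $\varphi$ be a linear functional on $\R^{\AC}$ with $\varphi\circ M=\varphi$ on $W$.
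\begin{enumerate}
\item[(i)] If $p$ is a uniformly chosen proper prefix of $\sigma^k(w_i)$, then $\varphi(\ell(p))$ has mean $k\Delta(\varphi)+O(1)$, and $\varphi(\ell(p))/k\to\Delta(\varphi)$ in probability.
\item[(ii)] The means $\frac1N\sum_{n<N}\varphi(p_n)$ are bounded if and only if $\Delta(\varphi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G_k(t\varphi)=A(t\varphi)^k$. By perturbation of a simple eigenvalue, for complex $t$ near $0$ this equals $\alpha(t)^k\Pi(t)$ up to a uniformly exponentially small term. Here $\alpha$ and $\Pi(\cdot)$ are analytic, $\alpha(0)=1$, $\Pi(0)=\Pi$ and $\alpha'(0)=2\pi\rmi\Delta(\varphi)$. Consequently,
\begin{equation*}
  \frac{d}{dt}\Big|_{t=0}G_k(t\varphi)=2\pi\rmi k\Delta(\varphi)\Pi+O(1),\qquad G_k(t\varphi/k)\to e(t\Delta(\varphi))\Pi.
\end{equation*}
Apply these matrices to the vector $(|w_j|/h_j)_j$ and normalize the $i$-th entry by its value at $t=0$. This gives the mean and the characteristic function in (i), because the position of $p$ inside its last return word changes $\varphi(\ell(p))$ only by $O(1)$.

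If $\Delta(\varphi)\ne0$, the means in (ii) are unbounded along $N=|\sigma^k(w_1)|$. If $\Delta(\varphi)=0$, then by (i) and (P1) the mean of $\varphi(p_n)$ over a block of depth $i$ is $O(i+1)$. By (P2), the mean over $n<N$ is $O(\sum_i(i+1)\lambda^{-i})$.
\end{proof}

\begin{remark}\label{rem_one}
Only the eigenvalue $1$ of the original substitution matters. Denote that substitution by $\sigma_*$ and its matrix by $M_*$. Take a power $\sigma=\sigma_*^m$ as above which fixes all neutral functionals on $W$, and let $\varphi$ be neutral. The word $\sigma^k(\sigma_*(w_1))$ consists of a fixed number of blocks $\sigma^k(w_j)$. So $\varphi(\ell(p))/k$ concentrates at $\Delta(\varphi)$ over its prefixes $p$. Writing the same word as $\sigma_*(\sigma^k(w_1))$ shows concentration at $\Delta(\varphi\circ M_*)$. Hence these numbers agree, and $\varphi$ has the same drift as $\frac1m\sum_{l<m}\varphi\circ M_*^l$. Therefore $\omega$ is drift-free if and only if the finite sum \eqref{eq_drift} vanishes for all $M_*$-invariant $\varphi\in W^*$. This is automatic if $1$ is not an eigenvalue of $M_*$.
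\end{remark}

\begin{lemma}\label{lem_nf}
Assume that $\omega$ is drift-free. Then there are a smooth map $u:E^c\to\C^D$ with $u(0)=\one$, a positive definite quadratic form $Q$ on $E^c$ and a purely imaginary cubic form $\kappa_3$ such that, with $\kappa=-Q+\kappa_3$,
\begin{equation}\label{eq_nf}
  A(\zeta)u(\zeta)=\rme^{\kappa(\zeta)}u(B\zeta)+O(|\zeta|^4)\qquad(\zeta\in E^c,\ \zeta\to0).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $E^c\ne\{0\}$.

\emph{Step 1.} We first solve \eqref{eq_nf} with $u=\one+u_1+u_2+u_3$ and $\kappa=\kappa_1+\kappa_2+\kappa_3$, where $u_n,\kappa_n$ are homogeneous polynomials of degree $n$ and $\nu u_n=0$. In degree $n$, the equation prescribes
\begin{equation*}
  A(0)u_n-u_n\circ B-\kappa_n\one
\end{equation*}
in terms of lower degrees. Applying $\nu$ determines $\kappa_n$. On $\ker\nu$ the eigenvalues of $A(0)$ have modulus less than one. The commuting operator of composition with $B$ has only eigenvalues of modulus one on polynomials over $E^c$. So $u_n$ exists and is unique. Since $A(-\zeta)=\overline{A(\zeta)}$, uniqueness implies that terms of even degree are real and terms of odd degree are purely imaginary. Moreover, $\kappa_1=2\pi\rmi\Delta$.

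\emph{Step 2.} Replacing $u$ by $\rme^\beta u$ replaces $\kappa$ by $\kappa+\beta-\beta\circ B$. By Lemma \ref{lem_drift}, $\kappa_1$ vanishes on $\ker(B-I)$. Thus $\kappa_1=\beta\circ B-\beta$ for a purely imaginary linear $\beta$, and we can achieve $\kappa_1=0$. Put $Q=-\kappa_2$.

\emph{Step 3.} The linear term of $u$ is purely imaginary, so $\|u(\zeta)\|=1+O(|\zeta|^2)$. Fix $k$ and $\zeta$, iterate \eqref{eq_nf} $k$ times starting from $t\zeta$, and take norms using Lemma \ref{lem_contr}. Letting $t\to0$, we obtain
\begin{equation}\label{eq_pos}
  \sum_{l<k}Q(B^l\zeta)\ge c_1\sum_{l=1}^k|B^l\zeta|^2-C\left(|\zeta|^2+|B^k\zeta|^2\right),
\end{equation}
with $C$ independent of $k$. Suppose that $Q+\beta\circ B-\beta$ is not positive definite for any real quadratic form $\beta$. Separate this affine space from the open cone of positive definite forms. The separating functional is nonnegative on the cone, so it has the form $\beta\mapsto\E\beta(\zeta)$ for a nonzero centered Gaussian vector $\zeta$. It is nonpositive on the affine space, so $\E Q(\zeta)\le0$ and $\E\beta(B\zeta)=\E\beta(\zeta)$ for all $\beta$. Taking expectations in \eqref{eq_pos} gives $0\ge(c_1k-2C)\E|\zeta|^2$, which is false for large $k$. Hence a further replacement of $u$ by $\rme^\beta u$ makes $Q$ positive definite.
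\end{proof}

\section{Comparison with a symmetric random walk}\label{sec_comp}

Throughout this section $\omega$ is drift-free. We begin with orbits of $B$ that stay near $0$. For $\eta\in W^*$ write $B^l\eta=x_l+\zeta_l+y_l\in E^s\oplus E^c\oplus E^u$, and put
\begin{equation*}
  K_n:=\sum_{l<n}\kappa(\zeta_l),\qquad V_n:=\sum_{l<n}|\zeta_l|^4.
\end{equation*}
We fix $r<1$ strictly larger than the norms of $B|_{E^s}$ and $(B|_{E^u})^{-1}$ and the spectral radius of $A(0)-\Pi$.

\begin{lemma}\label{lem_small}
There are $\delta_0,C>0$ such that the following holds.
\begin{enumerate}
\item[(i)] For $x\in E^s$ with $|x|\le1$ we have $G_n(x)=G_\infty(x)+O(r^n)$, where $G_\infty(x)$ is a matrix whose columns are multiples of $\one$.
\item[(ii)] If $\eta\in W^*$ and $|B^l\eta|\le\delta_0$ for $0\le l\le n$, then
\begin{equation*}
  \left\|\rme^{-K_n}G_n(\eta)-G_n(x_0)\right\|\le C\left(|\zeta_0|+|\zeta_n|+|y_n|+V_n\right)\rme^{CV_n}.
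\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Recall that $\|G_n\|\le1$. From $G_{n+1}(x)=A(0)G_n(x)+O(|B^nx|)$ we get $(I-\Pi)G_n(x)=O(r^n)$, and then $G_{n+1}(x)-G_n(x)=O(r^n)$.

(ii) Let $H(\zeta)$ be the diagonal matrix with $H(\zeta)\one=u(\zeta)$, and consider the smooth function
\begin{equation*}
  P(x,\zeta):=A(x+\zeta)H(\zeta)-\rme^{\kappa(\zeta)}H(B\zeta)A(x).
\end{equation*}
It vanishes for $\zeta=0$. Hence $P(0,\zeta)=O(|\zeta|)$ and $P(x,\zeta)=P(0,\zeta)+O(|x||\zeta|)$. By \eqref{eq_nf}, $P(0,\zeta)\one=O(|\zeta|^4)$. Using (i), we find that the matrices $X_l:=H(\zeta_l)G_l(x_0)$ satisfy
\begin{align*}
  A(B^l\eta)X_l-\rme^{\kappa(\zeta_l)}X_{l+1}&=P(x_l,\zeta_l)G_l(x_0)+O(|y_l|)\\
  &=O\left(r^l|\zeta_l|+|y_l|+|\zeta_l|^4\right).
\end{align*}
Put $g_l:=\|\rme^{K_l-K_n}G_{n-l}(B^l\eta)\|$. Telescoping the sequence $\rme^{K_l-K_n}G_{n-l}(B^l\eta)X_l$ yields
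\begin{equation}\label{eq_duh}
  \left\|\rme^{-K_n}G_n(\eta)X_0-X_n\right\|\lesssim\sum_{l<n}g_{l+1}\left(r^l|\zeta_l|+|y_l|+|\zeta_l|^4\right).
\end{equation}
Here $X_0=I+O(|\zeta_0|)$ and $X_n=G_n(x_0)+O(|\zeta_n|)$. Applying \eqref{eq_duh} to $B^m\eta$ and $n-m$, for small $\delta_0$, we get
\begin{equation*}
  g_m\lesssim1+\sum_{m\le l<n}g_{l+1}\left(\delta_0r^{l-m}+\delta_0r^{n-l}+|\zeta_l|^4\right).
\end{equation*}
Let $g_m^*=\max_{m\le l\le n}g_l$. If $\delta_0$ is small, the terms containing it can be absorbed, leaving $g_m^*\lesssim1+\sum_{m\le l<n}g_{l+1}^*|\zeta_l|^4$. The discrete Gronwall inequality gives $g_0^*\lesssim\rme^{CV_n}$. Finally, $\sum_{l<n}|y_l|\lesssim|y_n|$, and $\sum_lr^l|\zeta_l|\lesssim|\zeta_0|$ because the powers of $B$ grow at most polynomially on $E^c$. Inserting these bounds in \eqref{eq_duh} proves (ii).
\end{proof}

We decrease $\delta_0$ so that it is less than a quarter of the length of every nonzero vector of $\Gamma^*$. Under the hypothesis of (ii), since $\kappa_3$ is purely imaginary and $\|G_n(x_0)\|\le1$,
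\begin{equation}\label{eq_upper}
  \|G_n(\eta)\|\le\exp\Bigl(-\sum_{l<n}Q(\zeta_l)+C_1\bigl(|\eta|+|B^n\eta|+V_n\bigr)\Bigr)
\end{equation}
for a constant $C_1$.

Let $\delta>0$ with $(1+\|B\|)\delta\le\delta_0$. For $\eta\in\T$, call a time $l\ge0$ \emph{active} if $\ep_l(\eta)>\delta$. If the times $j,\ldots,j+n-1$ are inactive and $n\ge1$, the shortest lift of $B^j\eta$ to $W^*$ satisfies the hypothesis of Lemma \ref{lem_small}(ii). Its iterates have norms $\ep_j,\ldots,\ep_{j+n}$.

\begin{lemma}\label{lem_dom}
For every sufficiently small $\delta$ there are $\rho\in(0,1)$ and a smooth function $\psi$ of the form \eqref{eq_levy} with the following properties.
\begin{enumerate}
\item[(i)] $\psi(\eta)\ge c|\eta|^2$ on $\T$ for some $c>0$, and $\psi(\zeta)=Q(\zeta)+O(|\zeta|^4)$ as $\zeta\to0$ in $E^c$.
\item[(ii)] Define $R_k$ by \eqref{eq_R} with $\psi_l=\psi\circ B^l$. If $\eta$ has $s$ active times in $[0,k]$, then $\|G_k(\eta)\|\lesssim\rho^sR_k(\eta)$.
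\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct $\psi$. Extend $Q$ to $W^*$ by $Q(x+\zeta+y)=|x|^2+Q(\zeta)+|y|^2$. Take a nonzero smooth function $g\ge0$ of compact support that is radial with respect to $Q$, and let $\chi=(g*g)/(g*g)(0)$. Then $\chi(\eta)=\int\cos2\pi\eta(v)\,dm(v)$ for a probability measure $m$ on $W$ with Schwartz density. After dilating $g$ we have $\chi=1-Q+O(|\eta|^4)$. The function
\begin{equation*}
  Q(\eta)-1+\chi(\eta)=\int\left(\tfrac12(2\pi\eta(v))^2-1+\cos2\pi\eta(v)\right)dm(v)
\end{equation*}
is positive away from $0$. It is comparable to $|\eta|^4$ near $0$ and to $|\eta|^2$ near infinity, so it is at least $c_0\min(|\eta|^2,|\eta|^4)$.

For $t>0$ so small that $\chi(\cdot/t)$ is supported in the $\delta$-ball, let
\begin{equation*}
  \psi(\eta):=t^2\Bigl(1-\sum_{v\in\Gamma^*}\chi\bigl((\eta+v)/t\bigr)\Bigr).
\end{equation*}
The periodization has even nonnegative Fourier coefficients with sum one. Hence $\psi$ has the form \eqref{eq_levy}. It satisfies (i), and $0\le\psi\le t^2$. If $\max(\delta,t)^2\le c_0/C_1$, then
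\begin{equation*}
  Q(\eta)-\psi(\eta)\ge c_0\min\left(|\eta|^2,|\eta|^4/t^2\right)\ge C_1|\eta|^4\qquad(|\eta|\le\delta).
\end{equation*}
Suppose that $|B^l\eta|\le\delta$ for $0\le l\le n$. Then $\sum_{l<n}(|x_l|^2+|y_l|^2)\lesssim|\eta|+|B^n\eta|$, and \eqref{eq_upper} gives
\begin{equation}\label{eq_core}
  \|G_n(\eta)\|\le\exp\Bigl(C_2\bigl(|\eta|+|B^n\eta|\bigr)-\sum_{l<n}\psi(B^l\eta)\Bigr),
\end{equation}
where $C_2$ depends on neither $\delta$ nor $t$.

\emph{Step 2.} We prove (ii). Choose first $\delta$ and then $t$ so small that, in addition,
\begin{equation*}
  t^2\le c_1\delta^6\quad\mbox{and}\quad\rho:=\exp\left(-c_1\delta^2+2C_2\delta^3+2t^2\right)<1.
\end{equation*}
In each maximal run of inactive times in $[0,k]$, take the first time $j_1$ and the last time $j_2$ with $\ep_l\le\delta^3$, if there are any. This gives at most $s+1$ intervals $[j_1,j_2]$. We compare the factors $A(B^l\eta)$ of $G_k(\eta)$ with the numbers $\rme^{-\psi_l(\eta)}\ge\rme^{-t^2}$.
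\begin{itemize}
\item The product over $j_1\le l<j_2$ loses at most a factor $\rme^{2C_2\delta^3}$, by \eqref{eq_core}.
\item A factor with $l+1=j_1$ loses at most $\rme^{t^2}$.
\item All other factors have $\ep_{l+1}>\delta^3$ and lose nothing, by Lemma \ref{lem_contr}. For at least $s-1$ of them $l+1$ is active, and each of these gains $\rme^{-c_1\delta^2+t^2}$.
\end{itemize}
Hence $\|G_k(\eta)\|\lesssim\rho^s\exp(-\sum_{l<k}\psi_l(\eta))\le\rho^sR_k(\eta)$.
\end{proof}

We fix such $\delta$ and $\psi$, with $\delta$ also so small that $C|\zeta|^4\le Q(\zeta)/2$ for $|\zeta|\le\delta$, where $C$ is the constant of Lemma \ref{lem_small}. Constants may now depend on these choices.

\begin{proposition}\label{prop_dec}
There are Borel matrix functions $b,b_l,d_k$ on $\T$ such that
\begin{equation*}
  G_k=R_k\Bigl(b+\sum_{l<k}(\tanh\psi_l)b_l\Bigr)+d_k,\qquad\|b\|^2+\sum_l\|b_l\|^2+\sum_k\|d_k\|^2\lesssim1
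\end{equation*}
uniformly on $\T$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\eta\in W^*$ with $|\eta|\le\delta$, and let $n_*\le\infty$ be the first $n$ with $|B^n\eta|>\delta$. We claim that there is a bounded Borel matrix function $Y$ with
\begin{equation}\label{eq_plateau}
  \sum_{0\le n\le n_*}\|G_n(\eta)-R_n(\eta)Y(\eta)\|^2\lesssim1.
\end{equation}
Put $\Phi_n=\sum_{l\le n}|\zeta_l|^2$ and $Z_n=\max_{l\le n}|\zeta_l|$. For $n\le n_*$, both $|\rme^{K_n}|\rme^{CV_n}$ and $R_n(\eta)$ are $O(\rme^{-c\Phi_n})$, and $V_n\lesssim Z_n\Phi_n$. Lemma \ref{lem_small} gives, with a smaller $c$,
\begin{equation*}
  G_n(\eta)=\rme^{K_n}G_\infty(x_0)+O\left(r^n+|y_n|+Z_n\rme^{-c\Phi_n}\right).
\end{equation*}
The smooth function $L=-\psi+\log\cosh\psi$ vanishes at $0$. By Lemma \ref{lem_dom}(i),
\begin{equation*}
  L(x+\zeta+y)=L(x)+\kappa(\zeta)+O\left(|x||\zeta|+|y|+|\zeta|^3\right).
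\end{equation*}
With $\Lambda=\sum_{l\ge0}L(B^lx_0)=O(1)$, we obtain
\begin{equation*}
  \log R_n(\eta)-\Lambda=K_n+O\left(r^n+|y_n|+Z_n(1+\Phi_n)\right).
\end{equation*}
Set $Y(\eta)=\rme^{-\Lambda}G_\infty(x_0)$. The inequality $|\rme^z-\rme^w|\le|z-w|\max(|\rme^z|,|\rme^w|)$ now yields
\begin{equation*}
  \|G_n(\eta)-R_n(\eta)Y(\eta)\|\lesssim r^n+|y_n|+Z_n\rme^{-c\Phi_n}.
\end{equation*}
The first two terms have bounded square sums, since $|y_n|$ grows geometrically and is at most $\delta_0$ for $n\le n_*$.

For the third term, note that in a complex Jordan basis each coordinate of $\zeta_l$ has modulus $|q(l)|$ for a polynomial $q$ of degree less than $D$. Such polynomials satisfy
\begin{equation*}
  (n+1)\max_{0\le l\le n}|q(l)|^2\lesssim\sum_{l=0}^n|q(l)|^2.
\end{equation*}
For $n<D$ this is trivial. Otherwise put $m=\lfloor(n+1)/D\rfloor$, interpolate $q$ at $l_0,l_0+m,\ldots,l_0+(D-1)m$, and sum over $0\le l_0<m$. Hence $(n+1)Z_n^2\lesssim\Phi_n$, and it remains to bound $\sum_nZ_n^2\exp(-c(n+1)Z_n^2)$. The sequence $Z_n$ is nondecreasing, so the terms with $(n+1)Z_n^2\le1$ sum to at most one. If $n_0$ is the first other index, the terms with $n\ge n_0$ are
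\begin{equation*}
  O\left((n+1)^{-2}Z_n^{-2}\right)=O\left((n_0+1)(n+1)^{-2}\right),
\end{equation*}
and their sum is bounded as well. This proves \eqref{eq_plateau}.

\emph{Step 2.} Let $\eta\in\T$ have the finite or infinite list of active times $a_1<a_2<\cdots$, and put $a_0=-1$. Let $I_s$ be the set of $k\ge0$ preceded by exactly $s$ active times. If nonempty, it is an interval starting at $j=a_s+1$. Regard $Y$ as a function on $\T$ that vanishes outside the $\delta$-ball, and define
\begin{equation*}
  Y_s:=Y(B^j\eta)\,G_j(\eta)/R_j(\eta),\qquad d_k(\eta):=G_k(\eta)-R_k(\eta)Y_s\quad(k\in I_s).
\end{equation*}
By Lemma \ref{lem_dom}, $\|Y_s\|\lesssim\rho^s$. The cocycle identities for $G$ and $R$ give
\begin{equation*}
  d_{j+n}(\eta)=(G_n-R_nY)(B^j\eta)\,G_j(\eta).
\end{equation*}
So \eqref{eq_plateau} implies $\sum_{k\in I_s}\|d_k(\eta)\|^2\lesssim\rho^{2s}$. (If $j$ is active, then $I_s=\{j\}$ and the bound is immediate.) Finally, put $b(\eta)=Y_0$,
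\begin{equation*}
  b_{a_s}(\eta):=\frac{Y_s-Y_{s-1}}{\tanh\psi_{a_s}(\eta)}\qquad(s\ge1),
\end{equation*}
and $b_l(\eta)=0$ for inactive $l$. The denominators are bounded below, since $\psi_{a_s}(\eta)\ge c\delta^2$. The stated identity follows by telescoping.
\end{proof}

\section{The pointwise ergodic theorem}\label{sec_erg}

\begin{proposition}\label{prop_blocks}
Assume that $\omega$ is drift-free, and let $\ff\in L^2(X)^D$. There is $f_\infty\in L^2(X)$ such that for all $i\ge0$, $z\in\ZC_i$ and $1\le j\le D$, the functions $(G_k\ff)_j\circ T^{M^kz}$ converge to $f_\infty$ almost everywhere as $k\to\infty$, and
\begin{equation*}
  \Bigl\|\sup_k\bigl|(G_k\ff)_j\circ T^{M^kz}\bigr|\Bigr\|_2\lesssim(i+1)\|\ff\|_2.
\end{equation*}
\end{proposition}

\begin{proof}
Use the decomposition of Proposition \ref{prop_dec}. By \eqref{eq_sq}, the terms $d_k\ff$ are negligible, and Proposition \ref{prop_rota} applies, after scaling, to $g=(b\ff)_j$ and $g_l=(b_l\ff)_j$. This gives the maximal inequality and the existence of the limits for $z=0$.

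Put $\Psi_k=\sum_{l<k}\ep_l^2$. Lemma \ref{lem_contr} gives $\|G_k\|^2\lesssim\rme^{-2c_1\Psi_k}$. Since $\min(1,x)\lesssim1-\rme^{-2c_1x}$ for $x\ge0$, telescoping along each residue class modulo $i+1$ yields
\begin{equation}\label{eq_tel}
  \sum_k\|G_k\|^2\min\left(1,\Psi_{k+i+1}-\Psi_k\right)\lesssim i+1.
\end{equation}
The case $i=0$ shows that $\sum_k\|G_{k+1}-A(0)G_k\|^2\lesssim1$. Thus $\lim_kG_k\ff$ is fixed by $A(0)$, and all its entries equal one function $f_\infty$.

For $z\in\ZC_i$, property (P1) and the Cauchy--Schwarz inequality give
\begin{equation*}
  \left|e(\eta(M^kz))-1\right|^2\lesssim(i+1)\min\left(1,\Psi_{k+i+1}-\Psi_k\right).
\end{equation*}
By \eqref{eq_tel}, the multipliers $(e(\eta(M^kz))-1)G_k(\eta)$ have square sum $O((i+1)^2)$. Now \eqref{eq_sq} reduces the general case to $z=0$.
\end{proof}

\begin{theorem}\label{thm_erg}
If $\omega$ is drift-free, there is a constant $C$ with the following property. For all commuting measure-preserving maps $T_b$ and all $f\in L^2(X)$, the averages $S_Nf/N$ converge almost everywhere, and
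\begin{equation*}
  \Bigl\|\sup_N\frac{|S_Nf|}N\Bigr\|_2\le C\|f\|_2.
\end{equation*}
\end{theorem}

\begin{proof}
By linearity we may assume $f\ge0$. Take $\ff$ as in \eqref{eq_block} and put
\begin{equation*}
  F_i:=\max_{z\in\ZC_i}\max_j\sup_k\,(G_k\ff)_j\circ T^{M^kz}.
\end{equation*}
By Proposition \ref{prop_blocks} and (P1), $\|F_i\|_2\lesssim(i+1)\lambda^{i/2}\|f\|_2$. Hence $F:=\sum_i\lambda^{-i}F_i$ satisfies $\|F\|_2\lesssim\|f\|_2$. For $N\ge|w_1|$, (P2) and \eqref{eq_block} give
\begin{equation*}
  \frac{S_Nf}N=\sum_{\mathrm{blocks}}\frac{\lambda^{k-i}h_j}N\,(G_{k-i}\ff)_j\circ T^{M^{k-i}z}+O\left(\lambda^{-k}F_k\right).
\end{equation*}
The blocks of depth $i$ have total weight $O(\lambda^{-i})$. So $S_Nf/N\lesssim F$, which proves the maximal inequality.

Let $W_N$ be the sum of all weights. For each fixed depth, the functions in the sum converge to $f_\infty$ almost everywhere as $N\to\infty$. The tails in $i$ are dominated by those of the series $F$. Thus $S_Nf/N-W_Nf_\infty\to0$ almost everywhere. Applied to $f=1$, this shows that $W_N$ converges, and the theorem follows.
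\end{proof}

\section{Khintchine's problem}\label{sec_kh}

Let $q_b\ge2$, $b\in\AC$, be integers, and let $T_bx=q_bx$ on $\R/\Z$ with Lebesgue measure. Then $S_Nf/N$ is the average in \eqref{eq_kh} for
\begin{equation*}
  m_n=q_{\omega_0}q_{\omega_1}\cdots q_{\omega_{n-1}}.
\end{equation*}
We need the Rokhlin lemma for lattices \cite{Con,KWe}. It states that for a free measure-preserving action of $\Z^{\AC}$, any integer $L\ge1$ and any $\ep>0$, there is a measurable set whose translates by $\{0,\ldots,L-1\}^{\AC}$ are disjoint and cover measure at least $1-\ep$.

\begin{proposition}\label{prop_bad}
Assume that $\omega$ is not drift-free and that the $q_b$ are multiplicatively independent. Then there are sets $E\subset\R/\Z$ of arbitrarily small measure with $\limsup_NS_N1_E/N=1$ almost everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1.} After passing to a power of $\sigma$, Lemma \ref{lem_drift} shows that $\Delta$ does not vanish on $\ker(B-I)$. This kernel and $W$ are rational subspaces. So there is a homomorphism $\varphi:\Z^{\AC}\to\Z$, invariant under $M$ on $W$, with $d:=\Delta(\varphi)>0$.

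Fix $\ep>0$ and a large integer $P$, and let $J\subset\Z/P\Z$ be the set of residues of the integers in $[-\ep P,\ep P]$. For each integer $y$ there is an integer $k\in[P,P+P/d+1]$ such that $y+kd$ is within $d$ of $P\Z$. Put $N_k=|\sigma^k(w_1)|$. If $P$ is large enough, Lemma \ref{lem_drift}(i) gives
\begin{equation}\label{eq_hit}
  \#\{n<N_k:\ y+\varphi(p_n)\in J\}\ge(1-\ep)N_k.
\end{equation}

\emph{Step 2.} By multiplicative independence, the action of $\Z^{\AC}$ on the natural extension is free. Assign the value $\varphi(v)$ modulo $P$ to level $v$ of a large Rokhlin tower, and $0$ to its complement. The resulting function $\theta$ satisfies
\begin{equation}\label{eq_theta}
  \theta\circ T_b=\theta+\varphi(\ell(b))\qquad(b\in\AC)
\end{equation}
outside a set of arbitrarily small measure. We can approximate $\theta$ in measure by a $\Z/P\Z$-valued function of one coordinate of the natural extension. Each coordinate map is a factor map onto the circle. So \eqref{eq_theta} has solutions on the circle itself, again with arbitrarily small exceptional set.

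Only finitely many $k$ occur in Step 1. We can therefore arrange that, outside a set of measure $\ep$, we have $\theta(m_nx)=\theta(x)+\varphi(p_n)$ for all these $k$ and all $n<N_k$. After adding a suitable constant to $\theta$, the set $E_\ep=\theta^{-1}(J)$ has measure at most $\#J/P\le3\ep$. By \eqref{eq_hit}, $\sup_{k\ge P}S_{N_k}1_{E_\ep}/N_k\ge1-\ep$ outside a set of measure $\ep$.

\emph{Step 3.} Let $E$ be the union of such sets for the parameters $2^{-i}\ep$, $i\ge1$, with moduli $P_i\to\infty$. Its measure is at most $3\ep$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{theorem}\label{thm_main}
For a fixed point $\omega$ of a primitive substitution, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The sequence $\omega$ is drift-free.
\item[(ii)] For all commuting measure-preserving maps $T_b$ and all $f\in L^2$, the averages $S_Nf/N$ converge almost everywhere.
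\item[(iii)] For all integers $q_b\ge2$, \eqref{eq_kh} holds for every $f\in L^2(\R/\Z)$.
\item[(iv)] For some multiplicatively independent integers $q_b\ge2$, \eqref{eq_kh} holds for the indicator function of every measurable set.
\end{enumerate}
All four hold if $1$ is not an eigenvalue of the substitution matrix.
\end{theorem}

\begin{proof}
Theorem \ref{thm_erg} gives (i)$\Rightarrow$(ii). For a nonzero integer $h$, the functions $e(hm_nx)$ are orthonormal, so their averages tend to zero in $L^2$. By density, $S_Nf/N\to\int f$ in $L^2$ for all $f\in L^2(\R/\Z)$. This identifies the limit and proves (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i) follows from Proposition \ref{prop_bad}. The last assertion is Remark \ref{rem_one}.
\end{proof}

\begin{example}
The Rudin--Shapiro sequence is obtained from the fixed point of
\begin{equation*}
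  a\mapsto ab,\quad b\mapsto ac,\quad c\mapsto db,\quad d\mapsto dc
\end{equation*}
that begins with $a$, by identifying $a$ with $b$ and $c$ with $d$. The eigenvalues are $2$, $\pm\sqrt2$ and $0$. Taking $q_a=q_b=2$ and $q_c=q_d=3$, we see that the Rudin--Shapiro products of $2$ and $3$ satisfy \eqref{eq_kh} for all $f\in L^2$. The two exponents in $m_n$ differ by the order $\sqrt n$, as they typically do for random products.
\end{example}

\begin{example}
Consider the fixed points beginning with $a$ of
\begin{equation*}
  \sigma_1:\ a\mapsto aab,\ b\mapsto abb\qquad\mbox{and}\qquad\sigma_2:\ a\mapsto aab,\ b\mapsto bba.
\end{equation*}
The substitutions have the same matrix, with eigenvalues $3$ and $1$. In both cases $w_1=a$ and $W=\R^2$, and the neutral functionals are the multiples of $\varphi(v)=v_a-v_b$. The mean of $\varphi\circ\ell$ over the proper prefixes of $aab$, $abb$ and $bba$ is $1$, $1/3$ and $-1$, respectively. The letter frequencies in $\sigma_i^k(a)$ tend to $1/2$ exponentially fast. Summing over the $k$ levels of the prefix expansion, the mean of $\varphi(p_n)$ over $n<3^k$ is $2k/3+O(1)$ for $\sigma_1$ and $O(1)$ for $\sigma_2$. By Lemma \ref{lem_drift}, only the second fixed point is drift-free. With $q_a=2$ and $q_b=3$, Khintchine's property thus fails for $\sigma_1$ and holds for $\sigma_2$. In both cases the exponents of $2$ and $3$ in $m_n$ differ by only $O(\log n)$.
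\end{example}

Theorem \ref{thm_main} covers bounded functions, and hence Khintchine's question in its original form. The multipliers in Proposition \ref{prop_dec} are merely Borel functions, so the proof does not reach $L^p$ with $p<2$. We leave that range open, as well as the behavior of other sequences in the orbit closure of $\omega$.

\begin{thebibliography}{99}

\bibitem{Ada} B.~Adamczewski, \emph{Symbolic discrepancy and self-similar dynamics}. Ann. Inst. Fourier 54 (2004).

\bibitem{BJR} A.~Bellow, R.~Jones, J.~Rosenblatt, \emph{Almost everywhere convergence of convolution powers}. Ergodic Theory Dynam. Systems 14 (1994).

\bibitem{BSo} A.~I.~Bufetov, B.~Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}. Adv. Math. 260 (2014).

\bibitem{Con} J.-P.~Conze, \emph{Entropie d'un groupe ab\'elien de transformations}. Z. Wahrsch. Verw. Gebiete 25 (1972).

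\bibitem{DTh} J.-M.~Dumont, A.~Thomas, \emph{Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}. Theoret. Comput. Sci. 65 (1989).

\bibitem{Dur} F.~Durand, \emph{A characterization of substitutive sequences using return words}. Discrete Math. 179 (1998).

\bibitem{FFQQ} A.~Fan, S.~Fan, H.~Queff\'elec, M.~Queff\'elec, \emph{Khintchin conjecture and related topics}. Preprint.

\bibitem{KWe} Y.~Katznelson, B.~Weiss, \emph{Commuting measure-preserving transformations}. Israel J. Math. 12 (1972).

\bibitem{Khi} A.~Khintchine, \emph{Ein Satz \"uber Kettenbr\"uche, mit arithmetischen Anwendungen}. Math. Z. 18 (1923).

\bibitem{LPWR} M.~Lacey, K.~Petersen, M.~Wierdl, D.~Rudolph, \emph{Random ergodic theorems with universally representative sequences}. Ann. Inst. H. Poincar\'e Probab. Statist. 30 (1994).

\bibitem{Mar} J.~M.~Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}. Proc. London Math. Soc. 21 (1970).

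\bibitem{Nai} R.~Nair, \emph{On strong uniform distribution}. Acta Arith. 56 (1990).

\bibitem{PSo} E.~Paquette, Y.~Son, \emph{Birkhoff sum fluctuations in substitution dynamical systems}. Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{Rai} D.~A.~Raikov, \emph{On some arithmetical properties of summable functions}. Mat. Sb. 1(43) (1936).

\bibitem{Rie} F.~Riesz, \emph{Sur la th\'eorie ergodique}. Comment. Math. Helv. 17 (1945).

\bibitem{Rot} G.-C.~Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}. Bull. Amer. Math. Soc. 68 (1962).

\end{thebibliography}

\end{document}
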